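# Infinite-horizon BSDEs without a contraction condition: a grid scheme and an unbiased estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gobet, Richou and Shardul proved an error bound for a Monte Carlo grid scheme for infinite-horizon BSDEs, assuming that their Picard map is a contraction. We obtain a sharper bound for a modified scheme, assuming only a well-posedness inequality. For scalar equations the Lipschitz constant in $z$ is arbitrary. When the generator is $C^{1,\alpha}$ in $(y,z)$, we also remove the grid: we construct an unbiased estimator of the solution and its gradient with finite variance and finite expected cost. This gives the optimal complexity $O(\varepsilon^{-2})$. A lower bound shows that smoothness cannot be dropped in high dimension.

## 1. Setting and previous results

Let $dX_t=b(X_t)dt+\sigma(X_t)dW_t$ in $\mathbb R^d$, with $X_0=x$, generator $\mathcal L$ and semigroup $P_t$. Consider the $\mathbb R^m$-valued equation

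$$Y_t=Y_T+\int_t^Tf(X_s,Y_s,Z_sQ)\,ds-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T<\infty .$$

Its Markovian solution is $Y=u(X)$, where $\mathcal Lu+f(x,u,\nabla u\,\sigma Q)=0$ in the mild sense. We want to compute

$$v=(u,\nabla u\,\sigma Q),\qquad\text{with values in }\mathbb H=\mathbb R^{m\times(1+d)} .$$

We write $|\cdot|$ for the Euclidean or Frobenius norm. The fixed $d\times d$ matrix $Q$ has operator norm at most 1, and $Q=I$ is the setting of [1]. Its only role is to define the effective dimension

$$D=1+|Q|^2\le d+1 .$$

For example, a dependence on $Z$ with modulus $\sum_iL_i|Z_i-Z_i'|$ and $\sum_iL_i\le L$, as in [3], corresponds to $Q=\operatorname{diag}(\sqrt{L_i/L})$ and $D\le2$.

Put $\psi(x)=(1+|x|^2)^{1/2}$ and $\|\phi\|_{(q)}=\sup|\phi|/\psi^q$. Our standing assumption is implied by those of [1].

**(A)** The coefficients $b,\sigma$ are $C^1$ with bounded derivatives, and $\sigma,\sigma^{-1}$ are bounded. The function $f$ is Borel, $\|f(\cdot,0)\|_{(r)}<\infty$ for some $r\ge0$, and for some $\mu>0$,

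$$|f(x,y,z)-f(x,y',z')|\le K_y|y-y'|+K_z|z-z'|,$$
$$\langle f(x,y,z)-f(x,y',z),y-y'\rangle\le-\mu|y-y'|^2 .$$

Set $K=K_y+K_z$ and

$$\lambda=\mu-\tfrac12K_z^2\,\mathbf 1_{m>1},\qquad \ell=\limsup_{|x|\to\infty}\frac{\langle x,b(x)\rangle^+}{|x|^2}.$$

Thus $\ell=0$ for bounded or dissipative drifts.

The Malliavin weight is the row vector $U_t$ defined by

$$U_te=\frac1t\int_0^t\langle\sigma^{-1}(X_s)\nabla_xX_s\,\sigma(x)Qe,\,dW_s\rangle\quad(t\le1),\qquad U_t=U_1\quad(t>1).$$

Write $\Xi_t=(1,U_t)$. By the Burkholder–Davis–Gundy inequality there is $\kappa\ge1$ such that

$$\|U_te\|_{L^4}\le\kappa t^{-1/2}|Qe|\qquad(t\le1,\ x,e\in\mathbb R^d).\tag{1}$$

For Brownian motion, $\kappa=3^{1/4}$ in every dimension.

**Cost.** As in [1], we assume that $(X_t,U_t)$ can be sampled exactly. Each of the following costs one unit: such a draw with $t\le1$, a function evaluation, a draw from an explicit one-dimensional law, and an arithmetic operation in $\mathbb H$.

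### Previous results

Let $\Pi=\delta\{-\tilde N,\dots,\tilde N\}^d$, $N=|\Pi|$ and $R=\tilde N\delta$. Let $\mathcal I$ be multilinear interpolation on $\Pi$, extended outside $[-R,R]^d$ by projection onto that box.

The main theorem of [1], Theorem 3.10, uses $M$ samples per node and iteration. For $q>r$, $q\ge2$ and $v\in C^2$ with $\|\nabla^2v\|_{(q)}<\infty$, it gives

$$\mathbb E\|\mathcal Iv^n-v\|_{(q)}=O\Big(\delta^2+(1\vee R)^{r-q}+\frac{a_N}{\sqrt M}+((1+\epsilon)\kappa_\infty)^n\Big).$$

Here $a_N=(\log 2N)^{r+1}$ for constant $\sigma$, $a_N=(\log 2N)^{r\vee1}$ if $f$ does not depend on $z$, and $a_N$ is a positive power of $N$ in general. The theorem assumes that an explicit Lipschitz bound $\kappa_\infty$ for the Picard map is less than 1. For $z$-dependent $f$, this is verified when $K_z$ and $K_y-\mu$ are small [1, Remark 2.15]. It fails in the numerical example of [1, §4.1.1].

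The best mesh-free results I know are the following.

- For elliptic equations without gradient dependence, Beck, Gonon and Jentzen [2] obtain cost $O(d^C\varepsilon^{-C})$, with an exponent depending on the Lipschitz and monotonicity constants.
- On a fixed finite horizon, multilevel Picard methods allow gradient dependence at cost $O(d^C\varepsilon^{-2-\eta})$ for every $\eta>0$, under the condition $\sum_i L_i\le L$ above [3]. For Euclidean Lipschitz dependence, the standard method suffers from the curse of dimensionality [4].
- Branching diffusions give unbiased estimators for polynomial nonlinearities under a smallness condition [5]. Unbiased estimators for nested expectations have cost exponential in the nesting depth [6].
- For the related discounted Bellman equations, there are polynomial bounds with parameter-dependent exponents [7, 8], and a bound $\tilde O(\varepsilon^{-4})$ in the smooth case [9].

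## 2. New results

**Theorem 1 (no contraction condition).** Assume (A), $q\ge r$ and $\lambda>q\ell$. There is a constant $C$ such that, for every grid with $\delta\le1$ and every $M\ge1$, the iteration of Section 4 costs at most $CM$ per node and step, and

$$\mathbb E\|\mathcal Iv^n-v\|_{(q)}\le2\|\mathcal Iv-v\|_{(q)}+C\sqrt{\frac{\log 2N}{M}}+2^{-n}\|v\|_{(q)} .$$

If $v\in C^2$ and $\|\nabla^2v\|_{(q)}<\infty$, the first term is $O(\delta^2+(1\vee R)^{r-q})$.

The factor $\sqrt{\log 2N}$ improves on $a_N$ in all three cases. If $\ell=0$, the hypothesis is just $\lambda>0$. This is already part of Assumption 3 of [1], and it is automatic for scalar equations. If $\ell>0$, the inequality $\lambda>q\ell$ replaces $\kappa_\infty<1$; see also the remark ending Section 4.

Call a linear map $J:\mathbb H\to\mathbb R^m$, $J(y,z)=Ay+Bz$, *admissible* if

$$\|A\|_{\rm op}\le K_y,\qquad \langle Ay,y\rangle\le-\mu|y|^2,\qquad \|B\|_{\rm op}\le K_z .$$

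**(S)** There are $\alpha\in(0,1]$, $\Lambda<\infty$ and a Borel family of admissible maps $J(x,w)$, which we can evaluate, such that for all $x$ and all $w\in\mathbb H$,

$$\|J(x,w)-J(x,v(x))\|_{\rm op}\le\Lambda\psi^r(x)|w-v(x)|^\alpha,$$
$$|f(x,w)+J(x,w)(v(x)-w)-f(x,v(x))|\le\Lambda\psi^r(x)|w-v(x)|^{1+\alpha}.$$

This holds with $J=\partial_wf$ whenever $\partial_wf$ is $\alpha$-Hölder in $w=(y,z)$ with constant $\Lambda\psi^r$. No regularity in $x$ is needed.

For systems we use one more condition.

**(B)** If $m>1$, there are $\kappa_0\ge1$ and $t_0\in(0,1]$ such that $2\mu>\kappa_0^2K_z^2$ and $\|U_te\|_{L^2}\le\kappa_0t^{-1/2}|e|$ for all $t\le t_0$, $x$ and $e$.

If $\sigma$ is constant or $b$ is bounded, then $\sigma^{-1}(X_s)\nabla_xX_s\,\sigma(x)\to I$ in $L^2$ as $s\to0$, uniformly in $x$. In that case (B) is exactly the usual well-posedness condition $2\mu>K_z^2$.

**Theorem 2 (unbiased estimator).** Assume (A), (S), (B), and that $r=0$ or $\ell=0$. There is an almost surely terminating algorithm whose output satisfies

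$$\mathbb E\,\hat v(x)=v(x),\qquad \mathbb E|\hat v(x)|^2\le CD\,\psi^{2r}(x),$$

and whose expected cost is bounded by a polynomial in $|x|$.

If $r=0$, the expected cost is at most $(2D)^{C\log\log(4D)}$. In this case $C$ depends only on $m,\mu,K_y,K_z,\|f(\cdot,0)\|_\infty,\alpha,\Lambda,\kappa$, and on $\kappa_0,t_0$ if $m>1$.

Averaging independent copies gives root-mean-square error $\varepsilon$ at expected cost $O(\varepsilon^{-2})$. The exponent 2 is optimal, because the case $f=-\mu y+g(x)$ is the integration of a bounded function [15]. For $r=0$ and fixed values of the listed parameters, the constant is independent of $d$ when $D$ is bounded. For $Q=I$ it is $d^{O(\log\log d)}$.

**Example.** In [1, §4.1.1], $X$ is Brownian, $u=d^{-1}\sum_i\arctan x_i$, and $f$ is $-2y+\cos(y+|x|)+K_z\sin|z|$ plus a bounded function of $x$. Both theorems apply for every $K_z$.

To check (S), take $\alpha=1$, $r=2$ and $J=\partial_wf$, with $B=0$ at $z=0$. The first inequality follows from $|\nabla u|\ge d^{-1}\psi^{-2}$ and $\big|z/|z|-z'/|z'|\big|\le2|z-z'|/|z'|$. The second follows by integrating along a segment.

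**Theorem 3 (smoothness cannot be dropped).** Fix $\mu,K_z>0$ and $0<\gamma<1+K_z^2/(2\mu)$. There are $C,\varepsilon_0>0$ with the following property. Let $\varepsilon\le\varepsilon_0$ and $d\ge C\log(1/\varepsilon)$, and consider the bounded solution of

$$\tfrac12\Delta u-\mu u+K_z|\nabla u|+g=0\quad\text{on }\mathbb R^d .$$

Suppose a randomized algorithm accesses $g$ through point evaluations and approximates $u(0)$ with root-mean-square error at most $\varepsilon$ for every 1-Lipschitz $g:\mathbb R^d\to[0,1]$. Then its expected number of evaluations on the input $g=0$ is at least $\varepsilon^{-\gamma}$.

So when $K_z^2>2\mu$, no algorithm achieves cost $e^{o(d)}\varepsilon^{-2}$ for all Lipschitz generators.

These are complexity results. The constants are large, and I make no claim about practical performance.

**Methods and credit.** We use multilevel Picard approximation [10], randomized debiasing [11, 12], median estimators [13], and the classical devices of sample splitting, particle splitting and Russian roulette. Linearizing around a coarse Monte Carlo estimate appears in [9].

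The main new step is that, after linearization, the nonlinear remainder needs to be sampled so rarely that the estimator can call itself and still generate a subcritical tree. This requires an unbiased solver for linear equations with rough, randomly observed coefficients, which we construct in Section 5.

## 3. The parabolic flow

We use two standard consequences of the Bismut–Elworthy–Li formula [14] and the Clark–Ocone formula. For Borel $\phi$ of polynomial growth and $t>0$, the function $P_t\phi$ is $C^1$, and

$$\mathbf P_t\phi(x):=(P_t\phi,\nabla P_t\phi\,\sigma Q)(x)=\mathbb E[\phi(X_t)\Xi_t],$$
$$\phi(X_t)=P_t\phi(x)+\int_0^t(\nabla P_{t-s}\phi\,\sigma)(X_s)\,dW_s.\tag{2}$$

In particular, $\mathbf P_tP_s=\mathbf P_{t+s}$.

Summing (1) over coordinates gives $\|\Xi_t\|_{L^4}^2\le\kappa^2D/(t\wedge1)$. Applying (1) by duality to each row gives $|\mathbb E[\xi\Xi_t]|\le2\kappa(t\wedge1)^{-1/2}\|\xi\|_{L^2}$ for every random vector $\xi\in\mathbb R^m$. Together with the usual moment bounds on $X$, these give a function $k(t)=c_0e^{c_0t}/\sqrt t$ such that

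$$\|\mathbf P_t\phi\|_{(q)}\le k(t)\|\phi\|_{(q)},\qquad \|\psi^q(X_t)\Xi_t\|_{L^2}\le\sqrt D\,k(t)\psi^q(x).\tag{3}$$

For $q=0$, the constant $c_0$ depends only on $\kappa$. **Whenever all weight exponents are zero, constants below depend only on the parameters listed in Theorem 2.**

Let $\omega(t)=e^{\beta t}/\sqrt t$ with $\beta\ge c_0+1$, so that $\omega\ge1$ and $k\le c_0\omega$. From $\sqrt t\le\sqrt s+\sqrt{t-s}$ and the rearrangement inequality, the convolution satisfies $k*\omega\le2c_0\sqrt{\pi/(\beta-c_0)}\,\omega$. Fix $\beta$ so that

$$(K+1)\,k*\omega\le\omega/8.\tag{4}$$

By (3), (4) and Banach's theorem, for each Borel $g$ with $\|g\|_{(q)}<\infty$ and $q\ge r$, the equation

$$v^g_t=\mathbf P_tg+\int_0^t\mathbf P_sf(\cdot,v^g_{t-s})\,ds\tag{5}$$

has a unique Borel solution with $\sup_{t>0}\|v^g_t\|_{(q)}/\omega(t)<\infty$. Moreover,

$$\|v_t^g\|_{(q)}\le C\omega(t)\big(\|g\|_{(q)}+\|f(\cdot,0)\|_{(q)}\big),\qquad \|v_t^g-v_t^{g'}\|_{(q)}\le C\omega(t)\|g-g'\|_{(q)}.\tag{6}$$

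**Lemma 4.** Assume (A), $q\ge r$ and $\lambda>q\ell$. There is a unique $v=(u,\bar u)$ with $\|v\|_{(q)}<\infty$ such that

$$v=\mathbf P_tu+\int_0^t\mathbf P_sf(\cdot,v)\,ds\qquad\text{for all }t>0.\tag{7}$$

It gives the unique Markovian BSDE solution with $\|u\|_{(q)}<\infty$, and $\bar u=\nabla u\,\sigma Q$. There are $C,\gamma>0$, independent of $f(\cdot,0)$, such that

$$\|v\|_{(q)}\le C\|f(\cdot,0)\|_{(q)},\qquad \|v^g_T-v\|_{(q)}\le Ce^{-\gamma T}\|g-u\|_{(q)}\quad(T\ge1).\tag{8}$$

*Proof.* This is the usual monotonicity argument; compare [16]. Let $S_tg$ be the first component of $v_t^g$. Uniqueness in (5) gives $v^g_{T+t}=v_t^{S_Tg}$, so $(S_t)$ is a semigroup. Differentiating under the integral shows that the second component of $v^g_t$ is $\nabla S_tg\,\sigma Q$. By (2) and stochastic Fubini, $Y_t=S_{T-t}g(X_t)$ solves the BSDE on $[0,T]$ with terminal value $g(X_T)$.

Let $\rho=(1+|x|^2/a)^{q/2}$. As $a\to\infty$, uniformly in $x$,

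$$|\nabla\rho|=o(1)\rho,\qquad \mathcal L\rho\le(q\ell+o(1))\rho,\qquad \mathcal L\rho^2\le(2q\ell+o(1))\rho^2.\tag{9}$$

Compare the solutions with terminal functions $g$ and $g'$.

- If $m>1$, Itô's formula shows that $e^{-2\lambda t}|Y_t-Y_t'|^2$ is a submartingale. Hence $|Y_0-Y_0'|\le e^{-\lambda T}\|(g-g')(X_T)\|_{L^2}$.
- If $m=1$, the difference of the generators equals $a_t(Y_t-Y'_t)+(Z_t-Z'_t)\beta_t$, with $-K_y\le a_t\le-\mu$ and $|\beta_t|\le K_z$. Girsanov's theorem gives $|Y_0-Y_0'|\le e^{-\mu T}\tilde{\mathbb E}|g-g'|(X_T)$, where $X$ has the additional bounded drift $\sigma\beta_t$.

In both cases, (9) with $a$ large yields $\gamma>0$ such that

$$\sup\frac{|S_Tg-S_Tg'|}{\rho}\le e^{-\gamma T}\sup\frac{|g-g'|}{\rho} .$$

For $q=0$ one can take $\gamma=\lambda$. The commuting contractions $S_T$ have a unique common fixed point $u$, and $\|u\|_{(q)}\le C\|S_10\|_{(q)}$. Then $v=v_t^u$ does not depend on $t$ and solves (7).

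Any other solution of (7), or Markovian BSDE solution of this growth, is also a common fixed point, which proves uniqueness. Finally, (8) follows from (6) at $t=1$ and $v^g_T=v_1^{S_{T-1}g}$. ∎

Applying the lemma with $q=r$ also gives $\|v\|_{(r)}<\infty$.

## 4. Error reduction and proof of Theorem 1

We run multilevel Picard for (5) from an arbitrary initial guess, oversampling only the lowest level.

**Proposition 5.** Under the hypotheses of Lemma 4, let $w:\mathbb R^d\to\mathbb H$ be Borel with $\|w\|_{(q)}<\infty$. For every $\eta\in(0,\frac12]$ and integer $M\ge1$, there is an estimator $V(x)$ of cost at most $M(2D)^{C\log(1/\eta)}$ such that

$$\|V(x)-v(x)\|_{L^2}\le\eta\big(\|w-v\|_{(q)}+M^{-1/2}\big)\psi^q(x).$$

With $w=0$, $M=1$, $q=0$ and bounded $D$, this already gives a dimension-free polynomial cost for Lipschitz generators with gradient dependence.

*Proof.* Let $g$ be the first component of $w$, and let $\nu\ge2$ be an integer. Given $t$, let $\tau$ be independent of $W$, with density

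$$p_t(s)=\frac{k(s)\omega(t-s)}{(k*\omega)(t)},\qquad 0<s<t .$$

Set $V_0(t,x)=w(x)$. For $n\ge1$, define $V_n(t,x)$ as the sum of the following independent averages:

- the average of $M\nu^n$ copies of $g(X_t)\Xi_t+p_t(\tau)^{-1}f(X_\tau,w(X_\tau))\Xi_\tau$;
- for each $1\le j<n$, the average of $\nu^{n-j}$ copies of
$$p_t(\tau)^{-1}\big[f(X_\tau,V_j(t-\tau,X_\tau))-f(X_\tau,V_{j-1}(t-\tau,X_\tau))\big]\Xi_\tau .$$

Every recursive evaluation uses fresh randomness. Put

$$e_n=\sup_{t,x}\frac{\|V_n(t,x)-v_t^g(x)\|_{L^2}}{\omega(t)\psi^q(x)},\qquad E=C\big(\|w-v\|_{(q)}+M^{-1/2}\big).$$

By (6) with $g'=u$, we can choose $C$ so that $e_0\le E$ and $(1+\|w\|_{(q)})M^{-1/2}\le E$.

The expectations telescope:

$$\mathbb EV_n(t,\cdot)=\mathbf P_tg+\int_0^t\mathbf P_s\,\mathbb Ef(\cdot,V_{n-1}(t-s,\cdot))\,ds .$$

By (3) and (4), the bias therefore contributes at most $e_{n-1}/8$ to $e_n$.

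For the variance, suppose that a random vector $\xi$ has conditional $L^2$ norm at most $\omega(t-\tau)\psi^q(X_\tau)$, given $(\tau,X_\tau,U_\tau)$. Then (3) and the choice of $p_t$ give

$$\|p_t(\tau)^{-1}\xi\,\Xi_\tau\|_{L^2}\le\sqrt D\,(k*\omega)(t)\psi^q(x).$$

Adding the standard deviations of the averages, we obtain

$$e_n\le\tfrac18e_{n-1}+C\sqrt D\Big(E\nu^{-n/2}+\sum_{j=1}^{n-1}\nu^{-(n-j)/2}(e_j+e_{j-1})\Big).$$

Choose $\nu=\lceil C'D\rceil$ so that $3C\sqrt D\sum_{i\ge1}(2/\sqrt\nu)^i\le3/4$. Induction gives $e_n\le2^{-n}E$. By (8), for $T\ge1$,

$$\|V_n(T,x)-v(x)\|_{L^2}\le\big(2^{-n}\omega(T)+Ce^{-\gamma T}\big)E\,\psi^q(x).$$

The required accuracy follows by choosing first $T$ and then $n$, both $O(\log(1/\eta))$.

The maximal cost $\mathcal C_n$ of $V_n(t,x)$ over $t\le T$ satisfies

$$\mathcal C_n\le CTM\nu^n+\sum_{j=1}^{n-1}\nu^{n-j}(\mathcal C_j+\mathcal C_{j-1}).$$

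By induction $\mathcal C_n\le3CTM(4\nu)^n$, which gives the stated cost. ∎

**Proof of Theorem 1.** Let $j$ be the least positive integer with $4^j\ge Nm(d+1)$, and put $L=2j-1=O(\log2N)$. If $M<L$, take $v^n=0$; the bound is then trivial.

Otherwise set $v^0=0$. Given $v^n$, apply Proposition 5 with $w=\mathcal Iv^n$, sample parameter $\lfloor M/L\rfloor$, and a constant $\eta$ chosen below. Define $v^{n+1}(z)$, for $z\in\Pi$, as the coordinatewise median of $L$ independent copies of $V(z)$.

Condition on $v^n$, and put $e=\eta(\|\mathcal Iv^n-v\|_{(q)}+\sqrt{2L/M})$. A coordinate of the median has error greater than $te\psi^q(z)$ only if at least $j$ copies do. By Chebyshev's inequality, this has probability at most $4^jt^{-2j}$.

A union bound over nodes and coordinates gives probability at most $(4/t)^{2j}\le16/t^2$ for $t\ge4$. Integrating in $t$,

$$\mathbb E\Big[\max_{z\in\Pi}\frac{|v^{n+1}(z)-v(z)|}{\psi^q(z)}\,\Big|\,v^n\Big]\le8\sqrt{m(d+1)}\,e.\tag{10}$$

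The value $\mathcal I\phi(x)$ is a convex combination of values at nodes with $|z|\le|x|+\sqrt d$. Hence $\|\mathcal I\phi\|_{(q)}\le C\max_\Pi|\phi|/\psi^q$, and

$$\mathbb E\|\mathcal Iv^{n+1}-v\|_{(q)}\le\|\mathcal Iv-v\|_{(q)}+C\eta\big(\mathbb E\|\mathcal Iv^n-v\|_{(q)}+\sqrt{2L/M}\big).$$

Choose $\eta$ with $C\eta\le1/2$ and iterate. Since $\eta$ is fixed, the cost per node and step is $O(M)$.

For the last assertion, use the standard interpolation estimate inside the box. Outside it, $|x|\ge R$ and $|\mathcal Iv|+|v|\le C\psi^r$. ∎

*Remark.* Suppose the hypotheses of [1, Theorem 3.10] hold but $\lambda>q\ell$ does not. Keep the scheme of [1] and replace its empirical mean by the median of $L$ block means. The variance bound of [1, Lemma 3.9] and the argument for (10) bound the statistical error in their proof by $C\sqrt{\log(2N)/M}$. The rest of their proof is unchanged. So the improved statistical term is available in every case they cover.

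## 5. An unbiased linear solver

A *sampler*, called at a point $y$, uses fresh randomness to return an admissible map $J$ and a vector $c\in\mathbb R^m$. Let $\bar J(y)$ and $\bar c(y)$ be their means. Admissible maps form a convex set, so the affine generator $\bar J(y)w+\bar c(y)$ satisfies the Lipschitz and monotonicity conditions in (A). Let $v^*$ denote its solution.

**Proposition 6.** Assume (A) and (B). Let $p=q=0$, or let $\ell=0$ and $p,q\ge0$. There is a procedure $\mathsf{Lin}$, independent of $p$ and $q$, with the following properties for every sampler satisfying $\|c\|_{L^2}\le S\psi^q(y)$.

1. $\mathbb E\,\mathsf{Lin}(x)=v^*(x)$ and $\mathbb E|\mathsf{Lin}(x)|^2\le C_qDS^2\psi^{2q}(x)$.
2. The points $y$ at which the sampler is called satisfy $\mathbb E\sum\psi^p(y)\le C_p\psi^p(x)$. The remaining expected cost is at most $C$.
3. The number and locations of the calls are determined without using the returned vectors $c$.

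*Proof.* We first treat $p=q=0$. Write $v^*=(u,\bar u)$ and $F=\bar Jv^*+\bar c$. Lemma 4 gives $|u|+|F|\le CS$.

**Step 1: a closed system for $(u,F)$.** By (7), for every $t>0$,

$$F=\bar c+\bar J\mathbf P_tu+\bar J\int_0^t\mathbf P_{t'}F\,dt'.\tag{11}$$

Let $\tau\in(0,1]$, let $n\ge2$ be an integer, and put $H=n^{-2}$ and $h=H/n=H^{3/2}$. In the identity $u=P_Hu+\int_0^HP_sF\,ds$, substitute (11) with $t=H-s$ for $s\le H-h$. Use also (11) with $t=\tau$. Then $(\phi_1,\phi_2)=(u,F)$ satisfies

$$\phi_i=c_i+T_{i1}\phi_1+T_{i2}\phi_2,\tag{12}$$

where $c_1=\int_0^{H-h}P_s\bar c\,ds$, $c_2=\bar c$, and

$$T_{11}=P_H+\int_0^{H-h}P_s\bar J\mathbf P_{H-s}\,ds,\qquad T_{12}=\int_0^{H-h}\!\!\int_0^{H-s}P_s\bar J\mathbf P_t\,dt\,ds+\int_{H-h}^HP_s\,ds,$$

$$T_{21}=\bar J\mathbf P_\tau,\qquad T_{22}=\bar J\int_0^\tau\mathbf P_t\,dt .$$

Each $c_i$ has an unbiased one-call estimator $\hat c_i$ with $\|\hat c_i\|_{L^2}\le S$.

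**Step 2: random representations.** Say that an operator $T$ has *mass* $a$ if, for every $x$, we can draw an $m\times m$ matrix $\Gamma$, a point $X'$ and a number $\pi\ge0$ such that

$$T\phi(x)=\mathbb E[\Gamma\phi(X')],\qquad \mathbb E\pi\le a,\qquad \mathbb E\big[|\Gamma^\top e|^2/\pi\big]\le a|e|^2.\tag{13}$$

The draw must use boundedly many operations and calls. We allow $\pi=0$ only when $\Gamma=0$, and set $0/0=0$. If $\|\Gamma\|_{L^2}\le a$, the choice $\pi=a$ gives both inequalities.

For $\Xi=(1,U)$, let $J[\Xi]=A+B[U]$ be the matrix of the map $\xi\mapsto J(\xi\Xi)$. Then $B[U]^\top e=(B^*e)U^\top$, where $|B^*e|\le K_z|e|$. Apply (1) and (B) to the rows of $B^*e$. For $J$ independent of $U_t$ and $t\le1$, this gives

$$\|J[\Xi_t]\|_{L^4}\le Ct^{-1/2},\qquad \mathbb E|B[U_t]^\top e|^2\le\frac{\kappa_0^2K_z^2}{t}|e|^2,\tag{14}$$

the second bound being for $m>1$ and $t\le t_0$.

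Three of the operators are represented as follows. In each case $X'$ is the endpoint of the simulated path.

- For $T_{21}$, take $\Gamma=J[\Xi_\tau]$. The mass is $C\tau^{-1/2}$.
- For $T_{22}$, draw $t\in(0,\tau)$ with density $1/(2\sqrt{t\tau})$ and take $\Gamma=2\sqrt{t\tau}\,J[\Xi_t]$. The mass is $C\tau^{1/2}$.
- For the first term of $T_{12}$, draw $s$ uniformly in $(0,H-h)$ and move to $X_s$. Apply the preceding construction with $H-s$ in place of $\tau$, and multiply by $H-h$. For the second term, draw $s$ uniformly in $(H-h,H)$ and take $\Gamma=hI$. Choose between the two terms with a fair coin and double $\Gamma$. The mass is $CH^{3/2}$.

For $T_{11}$, draw $\zeta$ uniformly in $(0,1)$ and set $s_i=(i+\zeta)h$ for $0\le i<n$. Simulate one path through these times, up to $X'=X_H$. For $i\le n-2$, call the sampler at $X_{s_i}$ to get $J_i=(A_i,B_i)$. Let $U^{(i)}$ be the Malliavin weight of the step from $s_i$ to $s_{i+1}$. Put

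$$\Gamma=I+\mathsf A+\mathsf N,\qquad \mathsf A=h\sum_{i=0}^{n-2}A_i,\qquad \mathsf N=h\sum_{i=0}^{n-2}B_i[U^{(i)}].$$

The Markov property and $\mathbf P_hP_{H-s_{i+1}}=\mathbf P_{H-s_i}$ give

$$\mathbb E[\Gamma\phi(X_H)\mid\zeta]=P_H\phi(x)+h\sum_{i=0}^{n-2}P_{s_i}\bar J\mathbf P_{H-s_i}\phi(x).$$

Averaging over $\zeta$ gives $T_{11}\phi(x)$. Given $\zeta$, the sum $\mathsf N$ is a sum of martingale differences. So $\mathbb E\mathsf N=0$, and (14) and Burkholder's inequality give $\|\mathsf N\|_{L^4}\le C\sqrt H$.

If $m=1$, take $\pi=|\Gamma|$. For small $H$ we have $|\mathsf A|\le1/2$, so the negative part of $\Gamma$ satisfies $\Gamma^-\le|\mathsf N|\mathbf 1_{|\mathsf N|>1/2}\le8\mathsf N^4$. Therefore

$$\mathbb E|\Gamma|=\mathbb E\Gamma+2\mathbb E\Gamma^-\le1-\mu(H-h)+CH^2\le1-\gamma H$$

for small $H$, with $\gamma=\mu/2$.

If $m>1$, orthogonality of martingale differences and (14) give, for $|e|=1$ and small $H$,

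$$\mathbb E|\Gamma^\top e|^2\le1-2\mu(H-h)+\big(K_yH+\kappa_0K_z\sqrt H\big)^2\le(1-\gamma H)^2,$$

with $\gamma=(2\mu-\kappa_0^2K_z^2)/4$. Take $\pi=1-\gamma H$.

In both cases the matrix of masses is

$$\mathsf a=\begin{pmatrix}1-\gamma H&CH^{3/2}\\ C\tau^{-1/2}&C\tau^{1/2}\end{pmatrix},$$

with $C$ independent of $H$ and $\tau$. First fix $\tau$ so that $\mathsf a_{22}\le1/2$. Then fix $H$ so small that $\mathsf a_{12}\mathsf a_{21}<\gamma H/2$. The spectral radius of $\mathsf a$ is now less than 1.

**Step 3: branching.** Define recursively

$$\hat\phi_i(x)=\hat c_i+\sum_{j=1}^2\frac{\Gamma_{ij}}{\pi_{ij}}\sum_{l=1}^{N_{ij}}\hat\phi_j^{(l)}(X'_{ij}).\tag{15}$$

The source term and the two triples $(\Gamma_{ij},X'_{ij},\pi_{ij})$ are independent. Given them, the $N_{ij}$ are independent Poisson variables with means $\pi_{ij}$, and the recursive calls use fresh randomness.

The expected numbers of calls of each type at depth $k$ are bounded by the entries of $\mathsf a^k$. Thus the tree has bounded expected size. Its construction does not use the vectors $c$.

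For the analysis, replace every call at depth $k$ by the exact value of $\phi_j$, and denote the result by $\hat\phi_{i,k}$. By (12) and induction, it is unbiased. Put

$$\mathsf v_{i,k}=\sup_{x,\,|e|=1}\operatorname{Var}\langle e,\hat\phi_{i,k}(x)\rangle .$$

Consider the $j$-th term of $\hat\phi_{i,k+1}$ in (15), tested against $e$. Given its triple, it is a compound Poisson sum. Its conditional mean is $\langle\Gamma^\top e,\phi_j(X')\rangle$, and its conditional variance is at most

$$\pi^{-1}|\Gamma^\top e|^2\big(\mathsf v_{j,k}+\|\phi_j\|_\infty^2\big).$$

By (13) and the law of total variance,

$$\mathsf v_{i,k+1}\le\sum_j\mathsf a_{ij}\mathsf v_{j,k}+CS^2 .$$

Hence $\sup_k\mathbb E|\hat\phi_{i,k}|^2\le CS^2$.

Since the tree is finite, $\hat\phi_{i,k}=\hat\phi_i$ for all large $k$, almost surely. Uniform integrability and Fatou's lemma show that $\hat\phi_i$ is unbiased and $\mathbb E|\hat\phi_i|^2\le CS^2$.

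Finally, draw $t\in(0,1)$ with density $1/(2\sqrt t)$ and return

$$\mathsf{Lin}(x)=\hat\phi_1(X_1)\Xi_1+2\sqrt t\,\hat\phi_2(X_t)\Xi_t .$$

Equations (7) and (3) give the stated mean and second moment.

**Step 4: weights.** Suppose $\ell=0$. Put $\psi_a=(1+|x|^2/a)^{1/2}$ and $\Theta=\sup_{t\le1}\psi_a(X_t)/\psi_a(x)$.

As $a\to\infty$, the process $\log\psi_a(X_t)$ has drift bounded above by $o(1)$ and diffusion coefficient bounded by $o(1)$. Therefore $\sup_x\|\Theta^s-1\|_{L^2}\to0$ for each $s\ge0$.

The points used in each draw of Step 2 lie on one path of duration at most 1. The variables $\pi$ and $|\Gamma|^2/\pi$ are bounded in $L^2$, uniformly in $x$ and in the sampler. By Cauchy–Schwarz, inserting $\Theta^p$ or $\Theta^{2q}$ into the last two expectations in (13) increases the masses by $o(1)$. For large $a$, the spectral radius is still less than 1.

Now repeat Step 3, counting calls with weight $\psi_a^p$ and dividing variances by $\psi_a^{2q}$. Lemma 4 supplies $|u|+|F|\le CS\psi^q$. Since $\psi_a$ and $\psi$ are comparable, the proposition follows. ∎

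## 6. Proof of Theorem 2

The following selection rule converts a second-moment bound into a fourth-moment bound. It prevents any loss of moments in the recursion.

**Lemma 7.** Let $\xi_1,\xi_2,\xi_3$ be independent, with $\|\xi_i-a\|_{L^2}\le e$ for a fixed $a\in\mathbb H$. Let $\xi^*$ be a member of a closest pair among them. Then $\|\xi^*-a\|_{L^4}\le4e$.

*Proof.* Let $\varrho$ be the second largest of the distances $|\xi_i-a|$. Two points lie within $\varrho$ of $a$. A closest pair has diameter at most $2\varrho$ and contains one of these two points, so $|\xi^*-a|\le3\varrho$. Also,

$$\mathbb E\varrho^4\le\sum_{i<j}\mathbb E|\xi_i-a|^2\,\mathbb E|\xi_j-a|^2\le3e^4 .$$

Since $3^5\le4^4$, the claim follows. ∎

**Step 1: a coarse estimator.** Let $\theta\in(0,1]$ and $\mathcal V\ge1$ be parameters, fixed below. At a point $y$, put

$$\theta_j=2^{-j}\theta\,\psi(y)^{-2r/\alpha},\qquad j\ge0 .$$

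Proposition 5, with $w=0$, $M=1$ and $q=r$, followed by Lemma 7, gives an estimator $w_0$ satisfying

$$\|w_0-v(y)\|_{L^4}\le\theta_0 .$$

Its cost is at most $\mathcal C(\theta)\psi^p(y)$. The exponent $p$ does not depend on $\theta$, and $p=0$ if $r=0$.

**Step 2: a sampler with no linearization bias.** Suppose temporarily that we have an estimator $\tilde v$ with

$$\mathbb E\tilde v(y)=v(y),\qquad \mathbb E|\tilde v(y)|^2\le\mathcal V\psi^{2r}(y)\qquad\text{for all }y.\tag{16}$$

Fix $y$ and omit it from the notation. For $j\ge1$, let $a_j$ be the average of $n_j=\lceil16\mathcal V\psi^{2r}\theta_j^{-2}\rceil$ independent copies of $\tilde v$. Obtain $w_j$ by applying Lemma 7 to three further independent copies of $a_j$. Then

$$\mathbb Ea_j=v,\qquad \|a_j-v\|_{L^2}\le\theta_j/4,\qquad \|w_j-v\|_{L^4}\le\theta_j .$$

Let $\mathcal T_w(a)=f(w)+J(w)(a-w)$ be the tangent map at $w$. With $a_j,w_j,w_{j-1}$ independent, define

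$$\Delta_j=\mathcal T_{w_j}(a_j)-\mathcal T_{w_{j-1}}(a_j).$$

Since tangent maps are affine,

$$\Delta_j=[\mathcal T_{w_j}(v)-f(v)]-[\mathcal T_{w_{j-1}}(v)-f(v)]+[J(w_j)-J(w_{j-1})](a_j-v).$$

The last term has mean zero. By (S), independence and $2+2\alpha\le4$,

$$\|\Delta_j\|_{L^2}\le C\psi^r\theta_j^{1+\alpha},\qquad \sum_{j\ge1}\mathbb E\Delta_j=f(v)-\mathbb E\mathcal T_{w_0}(v).\tag{17}$$

The sampler draws $w_0$ and an independent level $G$, with $\mathbb P(G=j)=\theta_j^{2+\alpha}$ for $j\ge1$ and $G=0$ otherwise. These probabilities sum to at most $1/3$. It computes $\Delta_G$ only if $G\ge1$, and returns

$$J=J(w_0),\qquad c=f(w_0)-J(w_0)w_0+\mathbf 1_{G\ge1}\,\theta_G^{-2-\alpha}\Delta_G .$$

By (17), $\mathbb E[Jv+c]=f(v)$. Thus $v$ solves (7) for the affine generator of this sampler, and uniqueness gives $v^*=v$.

The last term of $c$ has second moment at most $C\psi^{2r}\sum_j\theta_j^\alpha\le C$. The other terms have $L^2$ norm at most $C\psi^r$. Hence

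$$\|c\|_{L^2}\le S\psi^r,\qquad\text{with }S\text{ independent of }\mathcal V\text{ and }\theta.$$

Fix $\mathcal V=\max(1,C_rDS^2)$, with $C_r$ from Proposition 6. We have shown:

> If $\tilde v$ satisfies (16), then so does $\mathsf{Lin}$ run with this sampler.

**Step 3: closing the recursion.** Define $\hat v$ to be $\mathsf{Lin}$ run with this sampler, where every call to $\tilde v$ is a recursive call to $\hat v$.

The expected number of recursive calls made directly by one sampler call is at most

$$\sum_{j\ge1}7n_j\theta_j^{2+\alpha}\le C\mathcal V\psi^{2r}\theta_0^\alpha=C\mathcal V\theta^\alpha .$$

Choose $\theta=(C'D)^{-1/\alpha}\le1$ so that $C_pC\mathcal V\theta^\alpha\le1/2$.

By Proposition 6(3), the tree of recursive calls is determined by the internal randomness of $\mathsf{Lin}$, the coarse estimates $w_0$ and the levels $G$. It does not depend on any value returned by a recursive call. It can therefore be generated from the root before any such value is computed.

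Each call uses fresh randomness. Conditioning on the history before each call and using Proposition 6(2), we obtain

$$\mathbb E\sum_{\text{calls }\hat v(y)\text{ at depth }k}\psi^p(y)\le2^{-k}\psi^p(x).$$

So the tree is almost surely finite, and the total expected cost is at most $C\,\mathcal C(\theta)\psi^p(x)$.

For the analysis, let $\hat v_k$ be obtained on the same tree by returning the exact value $v(y)$ at depth $k$. The estimator $\hat v_0=v$ satisfies (16), after enlarging $S$ if necessary. By Step 2, every $\hat v_k$ satisfies (16).

Almost surely, $\hat v_k=\hat v$ for all large $k$. Uniform integrability and Fatou's lemma now give (16) for $\hat v$.

**Step 4: dependence on $D$ when $r=0$.** It remains to produce $w_0$ more cheaply, which we do by Newton steps. Only its expected cost was used in Step 3.

Suppose an estimator $w$ satisfies $\sup_y\|w(y)-v(y)\|_{L^2}\le\epsilon\le1$. Run $\mathsf{Lin}$ with the sampler

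$$J=J(y,w(y)),\qquad c=f(y,w(y))-Jw(y).$$

Then $\|c\|_{L^2}\le C$. By (S), the residual $e=\bar Jv+\bar c-f(\cdot,v)$ satisfies $|e|\le\Lambda\epsilon^{1+\alpha}$.

The difference $v^*-v$ solves (7) with generator $w\mapsto\bar Jw+e$. By (8) and Proposition 6, the output of $\mathsf{Lin}$ therefore has bias at most $C\epsilon^{1+\alpha}$ and variance at most $CD$.

Fix $\epsilon_0\le1/2$ with $C\epsilon_0^{\alpha/2}\le1/2$, and put $\epsilon_{k+1}=\epsilon_k^{1+\alpha/2}$. Averaging $O(D\epsilon_{k+1}^{-2})$ outputs improves the error from $\epsilon_k$ to $\epsilon_{k+1}$. It multiplies the expected cost by $O(D\epsilon_{k+1}^{-2})$.

Proposition 5 gives error $\epsilon_0$ at cost $(2D)^C$. Stop at the first $k$ with $\epsilon_k\le\theta/4$, and apply Lemma 7. Since $\theta=(C'D)^{-1/\alpha}$,

$$k\le C\log\log(4D),\qquad \prod_{j\le k}\epsilon_j^{-2}\le\epsilon_k^{-C}\le(2D)^{C''}.$$

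Thus we may take $\mathcal C(\theta)\le(2D)^{C\log\log(4D)}$. This completes the proof. ∎

## 7. Proof of Theorem 3

We hide a reward in a direction that a controlled diffusion can reach but that point evaluations are unlikely to find.

Put $a=K_z+2\mu/K_z$ and $\beta=\mu+(a-K_z)^2/2$. Then

$$\frac{a^2}{2\beta}=1+\frac{K_z^2}{2\mu}.$$

Choose $\eta>0$ with $a^2/(2\beta(1+\eta)^2)>\gamma$. Set

$$T=\frac{\log(1/\varepsilon)}{(1+\eta)\beta},\qquad \varrho^2=(1+\eta)dT,$$

and assume $d\ge4a^2T/\eta$. All asymptotic statements below are for $T\to\infty$, uniformly in such $d$.

For a unit vector $e$, define

$$A_e=\{x:|x|\le\varrho,\ \langle x,e\rangle\ge aT\},\qquad g_e=(1-\operatorname{dist}(\cdot,A_e))^+ .$$

The function $g_e$ is 1-Lipschitz with values in $[0,1]$. Let $u_e$ be the corresponding solution. The solution for $g=0$ is zero.

**The reward changes the answer.** Since $K_z|z|\ge K_z\langle z,e\rangle$, Girsanov's theorem and the boundedness of $u_e$ give

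$$u_e(0)\ge\int_T^{T+1}e^{-\mu t}\,\mathbb P(W_t+K_zte\in A_e)\,dt .$$

Let $W^\perp$ be the component of $W$ orthogonal to $e$. For large $T$ we have $(aT+1)^2\le\eta dT/2$. The event in the integral therefore contains the intersection of the independent events

$$\{\langle W_t,e\rangle+K_zt\in[aT,aT+1]\},\qquad \{|W_t^\perp|^2\le(1+\eta/2)dT\}.$$

The first has probability $\exp(-(a-K_z)^2T/2+o(T))$. By Markov's inequality, the second has probability bounded away from zero. Hence $u_e(0)\ge e^{-\beta T+o(T)}\ge8\varepsilon$ for small $\varepsilon$.

**The reward is hard to find.** Let $e$ be uniform on the sphere. If $g_e(x)>0$, then $|x|\le\varrho+1$ and $\langle x,e\rangle\ge aT-1$. The spherical cap bound $\mathbb P(e_1\ge t)\le\exp(-dt^2/2)$ [17, Lemma 2.2] gives, for every fixed $x$ and small $\varepsilon$,

$$\mathbb P(g_e(x)>0)\le\exp\Big(-\frac{d(aT-1)^2}{2(\varrho+1)^2}\Big)=\exp\Big(-\frac{a^2T}{2(1+\eta)}+o(T)\Big)\le\tfrac78\varepsilon^\gamma .$$

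Run the algorithm on $0$ and on $g_e$ with the same internal randomness. By Chebyshev's inequality, the first output is below $4\varepsilon$ with probability at least $15/16$. The second is above $4\varepsilon$ with probability at least $15/16$. So the outputs differ with probability at least $7/8$.

They can differ only if the run on $0$ queries a point where $g_e>0$. That run is independent of $e$. If $\bar n$ is its expected number of queries, averaging over $e$ gives $7/8\le\bar n\cdot\frac78\varepsilon^\gamma$. Thus $\bar n\ge\varepsilon^{-\gamma}$. ∎
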